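# Growth law for the resonant excitation of black holes by massive bosonic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasinormal excitation factors $\mathcal B_{\ell n}$ of a massive field on the Schwarzschild black hole have a peak as functions of the field mass. Décanini, Folacci and Ould El Hadj discovered it and left its rapid growth with $\ell$ unexplained. We prove a large-$\ell$ formula for $\mathcal B_{\ell n}$, with an error bound that is uniform through the mass threshold. It corrects the earlier semiclassical formula by a factor of order $\ell^{1/2}$ at the peak, and it gives the position, profile and height of the resonance. In particular,
$$\ln\max_\mu|\mathcal B_{\ell n}|\sim(3/8)^{3/4}(n+1/2)^{-1/2}\,\ell^{3/2}\ln\ell .$$
We prove that the same resonance occurs for the coupled even-parity Proca modes, for the coupled odd-parity Fierz-Pauli modes and for the scalar field on every subextremal Kerr black hole. It is caused by the Coulomb normalization of the outgoing wave, and it cancels from the residues of the Green function at finite distance.

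## I. Introduction

The ringing of a black hole (BH) is described by the frequencies of its quasinormal modes (QNMs) and by their excitation factors. For massive fields, Décanini, Folacci and Ould El Hadj [1] found numerically that these factors become very large near a critical mass. For the fundamental scalar QNM, the maximum is about $21$, $2.2\times10^3$ and $7.5\times10^5$ for $\ell=2,3,4$. They supported this with a formal extension of the Dolan-Ottewill formula [2]. They left open the reason for the growth with $\ell$, the existence of the resonance in the sectors governed by coupled equations, and its existence on the Kerr BH. They later found numerically that the expected giant ringings do not appear in complete waveforms [3].

Eikonal excitation factors of massless fields are also known on the Kerr BH [4] and to higher order on the Schwarzschild BH [5]. For massive fields, the eikonal frequencies follow from WKB theory [6,7]. Residues at barrier-top resonances have been obtained rigorously for long-range potentials [8], but at a fixed energy above threshold, whereas the peak occurs when the top of the barrier crosses the threshold. The enhancement of excitation factors near avoided crossings [9] is a different effect, since here the pole remains isolated.

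In this article we explain the growth, and we establish the resonance in two of the three coupled sectors and for the scalar field on the Kerr BH. We use the critical-orbit phase of Refs. [1,2] and classical Liouville-Green and parabolic cylinder techniques [10], on a contour which remains valid at the threshold. The mechanism we find has a known counterpart in nuclear physics, the Coulomb enhancement of asymptotic normalization coefficients near threshold [11,12].

In Sec. II we define the excitation factors and state the results. In Sec. III we prove them. In Sec. IV we consider the ringing seen at finite distance, and in Sec. V we discuss what remains open.

We use units $\hbar=c=G=2M=1$, so that the field mass $\mu$ is the coupling $\tilde\alpha$ of Ref. [1]. The time dependence is $e^{-i\omega t}$ and the BH spin is $0\le a<1/2$. We write
$$L=\ell+\tfrac12,\qquad N=n+\tfrac12,\qquad p=(\omega^2-\mu^2)^{1/2},\qquad \eta=\frac{\mu^2}{2p},$$
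$$\Delta=r^2-r+a^2=(r-r_+)(r-r_-),\qquad K=(r^2+a^2)\omega-am,\qquad\sigma=m/L .$$
All estimates are for $L\to\infty$ with $n$ and $a$ fixed. They are uniform in $|m|\le\ell$ and over the stated mass ranges. The symbol $\asymp$ denotes two-sided bounds by positive constants, and $|\cdot|$ also denotes a matrix norm.

## II. Resonant behavior of the excitation factors: profile, position and height

We fix a small $\epsilon_0>0$ and a large $C_0$, and we consider three cases:

(A) the scalar field and the odd-parity Proca field, with $a=0$ and $0\le\mu/L\le3^{-1/2}-\epsilon_0$;

(B) the even-parity Proca field and the odd-parity Fierz-Pauli field, with $a=0$ and $\epsilon_0\le\mu/L\le3^{-1/2}-\epsilon_0$;

(C) the scalar field on the Kerr BH, with $|\mu-\mu_*|\le C_0$, where $\mu_*$ is defined in Eq. (6).

At $\mu/L=3^{-1/2}$ the Schwarzschild potential barrier disappears.

Let $f=1-1/r$, $\lambda=\ell(\ell+1)$ and $\mathcal D=d^2/dr_*^2+\omega^2-f(\mu^2+\lambda/r^2)$, where $r_*=r+\ln(r-1)$. In case (A) the equation is $\mathcal D\phi=\beta f\phi/r^3$, with $\beta=1$ or $0$. The even-parity Proca system [13] is
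$$\mathcal D\phi_2=\frac{2f}{r^2}\Big(1-\frac3{2r}\Big)(\phi_2-\phi_3),\qquad \mathcal D\phi_3=-\frac{2f\lambda}{r^2}\phi_2 .$$
The odd-parity Fierz-Pauli system [14] is
$$\mathcal DQ_1=\frac f{r^2}\Big[\Big(4-\frac8r\Big)Q_1+2(\lambda-2)\Big(1-\frac3{2r}\Big)Q_2\Big],\qquad
\mathcal DQ_2=\frac f{r^2}\Big[2Q_1+\Big(\frac1r-2\Big)Q_2\Big].$$
On the Kerr BH [15],
$$\Delta(\Delta R')'+[K^2-\Delta(\mu^2r^2+A_{\ell m}+a^2\omega^2-2am\omega)]R=0 .$$
We show in Sec. III that, for $p^2=O(L)$, the spheroidal eigenvalue is analytic in $p^2$ and satisfies
$$A_{\ell m}=L^2-\tfrac12a^2p^2(1-\sigma^2)+O(1).\tag{1}$$

We take respectively $\psi=f^{1/2}\phi$, $f^{1/2}(L\phi_2,\phi_3)^T$, $f^{1/2}(Q_1,-LQ_2)^T$ and $\Delta^{1/2}R$. All four problems then read
$$\psi''+\left[\frac{\mathcal R+\frac14-a^2}{\Delta^2}+\frac{2LJ+U}{\Delta}\right]\psi=0,\tag{2}$$
where
$$\mathcal R=K^2-\Delta\big[\mu^2r^2+L^2+a^2\omega^2-2am\omega-\tfrac12a^2p^2(1-\sigma^2)\big].$$
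Here $U$ is a polynomial in $1/r$ with bounded coefficients. We have $J=0$ in cases (A) and (C), while both systems of case (B) give
$$J=\begin{pmatrix}0&1-3/(2r)\\1&0\end{pmatrix}.$$

Let $u$ be the outgoing solution, a matrix in case (B), normalized at infinity by
$$u\sim e^{i\Theta},\qquad\Theta=p(r+\ln r)+\eta\ln(2r).\tag{3}$$
It is continued to $\operatorname{Im}\omega<0$ through $\omega>\mu$. A tilde marks the corresponding object for the transposed equation. Let $G$ be the Green function of Eq. (2), with source $-\delta(r-r')$, ingoing at the horizon and outgoing at infinity. The excitation factor is defined by
$$\operatorname*{Res}_{\omega=\omega_{\ell n}}G(\omega;r,r')=i\,u(r)\,\mathcal B_{\ell n}\,\tilde u(r')^T .\tag{4}$$
In case (A) this is the quantity $A^{(+)}/(2p\,\partial_\omega A^{(-)})$ of Ref. [1].

Each case has a reference orbit, that is, real values $(\omega_0,\mu_0)$ for which $\mathcal R$ has a double zero $r_c$. For $a=0$ we take $\mu_0=\mu$ and
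$$\mu^2=L^2\,\frac{2r_c-3}{r_c^2},\qquad\omega_0^2=2L^2\,\frac{(r_c-1)^2}{r_c^3},\qquad\tfrac32\le r_c<3 .\tag{5}$$
In case (C) we take the marginally bound orbit $\omega_0=\mu_0=\mu_*$, where
$$\mu_*=\max_{r\ge r_+}\frac{am+\sqrt{\Delta\,[L^2(r^2+a^2)-a^2m^2]/r}}{r^2+a^2}.\tag{6}$$
On the reference orbit, with subscripts denoting partial derivatives, we set
$$\Lambda=\frac{\Delta\sqrt{2\mathcal R_{rr}}}{\mathcal R_\omega},\qquad s=1+\frac{\mathcal R_\mu}{\mathcal R_\omega}.$$
The first quantity is the Lyapunov exponent. In case (C) we put $E=\mu-s(\mu-\mu_*)$. For $a=0$ we put
$$E=\omega_0+h\,\frac{\sqrt{2r_c-3}}{2r_c^2},\qquad\mu_*=\frac L2+\frac h4,$$
where $h=0$ in case (A), and $h=\pm1$ labels the two families of case (B). The marginally bound Schwarzschild orbit has $r_c=2$, $\Lambda=1/(4\sqrt2)$ and $s=1/2$.

For complex $\omega=\omega_0+O(1)$, the function $\mathcal R/\Delta$ has a critical point $\rho=r_c+O(1/L)$, with critical value $\kappa(\omega)=O(L)$. Hence
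$$\mathcal R-\kappa\Delta=(r-\rho)^2q(r),\qquad q=(r-r_2)(p^2r+\gamma),\qquad\gamma=\mu^2+p^2(2\rho+r_2).\tag{7}$$
Up to $O(1/L)$, the root $r_2$ lies in $[0,r_-]$ and $\gamma/L^2$ is positive and bounded away from zero. We define
$$k=\frac{(r-\rho)\sqrt q}{\Delta},\qquad S=\int_\rho^rk\,dr,\qquad\Phi=\lim_{r\to\infty}(S-\Theta),\tag{8}$$
where the limit is taken in the direction $\arg r=3\pi/4$. The integral is elementary. We can now state the results.

**(i) The poles.** For a small fixed $c>0$ and all large $L$, the disk $|\omega-E+iN\Lambda|\le c$ contains exactly one quasinormal frequency. It is simple, and
$$\omega_{\ell n}=E-iN\Lambda+O(\delta_L).\tag{9}$$
Here $\delta_L=L^{-1}\ln L$ in cases (A) and (C), and $\delta_L=L^{-1/2}$ in case (B).

**(ii) The excitation factors.** In cases (A) and (C), with everything evaluated at $\omega_{\ell n}$,
$$\mathcal B_{\ell n}=\frac{i\sqrt{q(\rho)}}{\sqrt{2\pi}\,n!\,p\,\kappa'(\omega)}\big(e^{-i\pi/4}\Xi\big)^{2n+1}e^{2i\Phi}\left[1+O\Big(\frac{\ln^2L}{L}\Big)\right],\tag{10}$$
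where
$$\Xi=\left.\Big(\frac{2\sqrt q}{\Delta}\Big)^{1/2}\frac{4q}{q'+2p\sqrt q}\right|_{r=\rho}.$$
The corresponding formula for case (B) is Eq. (24).

**(iii) The profile.** In the window $|\mu-\mu_*|\le C_0$, take $\Lambda$ and $s$ on the marginally bound orbit and define $\theta\in(0,\pi)$ by $\cot\theta=s(\mu-\mu_*)/(N\Lambda)$. In all three cases,
$$\ln|\mathcal B_{\ell n}|=\Big(\frac{\mu_*^3\sin\theta}{2N\Lambda}\Big)^{1/2}\left[\cos\frac\theta2\,\ln\frac{\mu_*\sin\theta}{4eN\Lambda}+(\pi-\theta)\sin\frac\theta2\right]+O(L\ln L).\tag{11}$$

**(iv) The peak.** The maximum over the whole mass range considered is reached at $\mu=\mu_*+N\Lambda/(\sqrt3\,s)+O(1/\ln L)$, and
$$\ln\max_\mu|\mathcal B_{\ell n}|=\frac{3^{3/4}}4\Big(\frac{\mu_*^3}{N\Lambda}\Big)^{1/2}\left[\ln\frac{\sqrt3\,\mu_*}{8N\Lambda}-1+\frac{2\pi}{3\sqrt3}+O\Big(\frac1{\ln L}\Big)\right].\tag{12}$$
On the Schwarzschild BH, the critical mass is therefore $L/2+h/4+N/(2\sqrt6)+O(1/\ln L)$. For all the fields considered, the height is
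$$\ln\max_\mu|\mathcal B_{\ell n}|=\Big(\frac38\Big)^{3/4}\frac{L^{3/2}}{\sqrt N}\left[\ln\Big(\sqrt{\tfrac38}\,\frac LN\Big)-1+\frac{2\pi}{3\sqrt3}+O\Big(\frac1{\ln L}\Big)\right].\tag{13}$$

To compare with Ref. [1], consider case (A). Put $L_c=(L^2+\kappa)^{1/2}=L+O(1)$ and $\sinh\chi=p\rho^{3/2}/L_c$. Equation (5) holds with $(\omega,\rho,L_c)$ in place of $(\omega_0,r_c,L)$, so that $\sinh^2\chi=2-\rho$. The leading term of Eq. (10) becomes
$$\mathcal B_{\ell n}\simeq\frac{i\coth\chi}{4\sqrt{\pi\rho}\;n!\,L_c}\left(\frac{-32iL_c\sqrt\rho\,\cosh^5\!\chi\;e^{-4\chi}}{\rho-1}\right)^{N}e^{2i\Phi}.\tag{14}$$
The substitution $r=(\gamma/p^2)\sinh^2t$ in Eq. (8) gives
$$\Phi=p\Big[\frac{\rho}{2\sinh^2\chi}-\rho\coth\chi+\ln2\Big]+(p+\eta)\ln\frac{2e^{-2\chi}\sinh^2\chi}{\rho}+\omega\ln\frac{(\sqrt2+\sinh\chi)(\sqrt2-\cosh\chi)}{(\sqrt2-\sinh\chi)(\sqrt2+\cosh\chi)}.$$
This is the phase $p\,\zeta_c$ of Ref. [1]. The prefactor used there, however, is the value of that in Eq. (14) at $\mu=0$. In the window we have $|\chi|\asymp L^{-1/2}$, so the two formulas differ by a factor of order $L^{1/2}$.

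Although the results are asymptotic, they can be compared by hand with Table I of Ref. [1]. For $n=0$ and $\ell=2,3,4$, Eq. (13) gives $3.6$, $7.4$ and $12.4$, while the logarithms of the tabulated maxima are $3.1$, $7.7$ and $13.5$. At the tabulated peak for $\ell=3$, Eq. (14) has modulus $1.9\times10^3$ and phase $-0.96$. The tabulated values are $2.2\times10^3$ and $-1.04$, and the earlier formula gives $2.0\times10^3$ and $-1.84$. The critical mass is approached slowly: the limiting offset from $L/2$ is $0.10$, and the tabulated ones are about $0.04$.

## III. Resonant behavior of the excitation factors: a uniform semiclassical analysis

*The Kerr reduction.* We first prove Eq. (1). Let $t=a^2p^2/L$, which is bounded. In the basis of spherical harmonics of degree $\ell+2j$, the number $(A_{\ell m}-\lambda)/L$ is an eigenvalue of
$$H=\operatorname{diag}(d_j)-tX,\qquad d_j=4j(1+j/L),\qquad |d_j|\ge2|j|,$$
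where $X$ is multiplication by the squared cosine of the polar angle. With $l=\ell+2j$ and $b_l^2=(l^2-m^2)/(4l^2-1)$, its nonzero entries are $X_{jj}=b_l^2+b_{l+1}^2$ and $X_{j,j+1}=X_{j+1,j}=b_{l+1}b_{l+2}$. Put $b^2=(1-\sigma^2)/4$. For the missing indices $l<|m|$, we add decoupled entries $d_j=4j$ and $X_{jj}=2b^2$.

Let $\mathsf S$ be the shift of $j\in\mathbb Z$, and let $X_\infty=b^2(2+\mathsf S+\mathsf S^{-1})$. The entries of $X-X_\infty$ are $O((1+|j|)/L)$. For imaginary $x$, the resolvents of $\operatorname{diag}(d_j)$ and $\operatorname{diag}(4j)$ at $x$ differ by at most $1/(2L)$. For fixed large $|x|$, the Neumann series then shows that the resolvents of $H$ and $H_\infty=\operatorname{diag}(4j)-tX_\infty$ differ in norm by $O(1/L)$.

The bounded operator $\exp[tb^2(\mathsf S-\mathsf S^{-1})/4]$ conjugates $H_\infty$ to $\operatorname{diag}(4j-2tb^2)$. Thus $H$ has a single simple eigenvalue near $-2tb^2$, at distance $O(1/L)$. It is analytic in $t$ and vanishes at $t=0$, which proves Eq. (1).

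We next check the reference orbit. At $\omega=\mu$,
$$\mathcal R=r[(r^2+a^2)\mu^2-2am\mu]+a^2m^2-L^2\Delta ,$$
and the function in Eq. (6) is the larger root in $\mu$. It starts from $am/(r_+^2+a^2)$ with infinite slope and tends to $0^+$ at infinity. Its maximum is therefore positive, is reached at some $r_c>r_+$, and satisfies $K(r_+)>0$.

The cubic $\mathcal R$ has a multiple zero at $r_c$. It has another zero in $[0,r_-]$, because $\mathcal R(0)\le0\le\mathcal R(r_-)$. Hence $r_c$ is unique and $\mathcal R_{rr}>0$. Also $\mathcal R_\omega+\mathcal R_\mu>0$ at the larger root, and $\mathcal R_\mu<0$. It follows that $\Lambda>0$ and $0<s<1$. By continuity, these inequalities are uniform in $\sigma\in[-1,1]$.

*The contour.* With $Y=\kappa+2LJ=O(L)$, Eq. (2) reads
$$\psi''+\Big[k^2+\frac Y\Delta+U_0\Big]\psi=0,\qquad U_0=\frac U\Delta+\frac{\frac14-a^2}{\Delta^2}.$$
We take $\omega$ in the disk of statement (i), so that $-\pi/2<\arg p<0$. Define
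$$z^2=-4iS,\qquad z'(\rho)=e^{-i\pi/4}\big(2\sqrt q/\Delta\big)^{1/2}\big|_{\rho},\qquad\zeta=\epsilon z,\qquad\epsilon=L^{-1/2}.$$
Then $\zeta$ is a conformal coordinate on a fixed neighborhood of $\rho$. Our contour consists of the arc $-\delta\le\zeta\le\delta$, with $\delta$ small and fixed, and of two paths $\Gamma_\pm$ leaving its ends. We need
$$\operatorname{Im}S(r')\ge\operatorname{Im}S(r)-O(1)\quad\text{whenever $r'$ follows $r$ on }\Gamma_\pm .\tag{15}$$
On compact portions, $k$ differs by $O(1)$ from its value $k_0$ for the reference orbit. There it suffices to check Eq. (15) for $k_0$ and its primitive $S_0$.

The path $\Gamma_+$ starts above and to the right of $r_c$, and first rises vertically to a large fixed height. For the reference orbit, let $\vartheta_i=\arg(r-r_i)$ and $\vartheta_3=\arg(p^2r+\gamma)$. On this segment $0<\vartheta_2\le\vartheta_-<\vartheta_+<\vartheta_c<\pi/2$, and
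$$\arg(k_0\,dr)=\frac\pi2+(\vartheta_c-\vartheta_+)+\Big(\frac{\vartheta_2+\vartheta_3}2-\vartheta_-\Big).$$
For $a=0$ we have $\vartheta_2=\vartheta_-$ and $-\pi/2<\vartheta_3<\vartheta_2$. In case (C) we have $\vartheta_3=0$. The last bracket thus lies in $(-\pi/2,0)$, and $\operatorname{Im}S_0$ increases.

The path then goes to infinity in the direction $e^{3\pi i/4}$. On this ray we write
$$k=FP,\qquad P=\Big(p^2+\frac\gamma r\Big)^{1/2},\qquad F=1+\frac{c_1}r+O(r^{-2}),\qquad c_1=1-\rho-\frac{r_2}2 .\tag{16}$$
Both $p^2$ and $\gamma/r$ lie in the lower half-plane, and the angle between them is less than $4\pi/5$. Hence
$$-\pi/2\le\arg P\le0,\qquad|P|^2\asymp|p|^2+L^2/|r| .\tag{17}$$
This gives Eq. (15), together with
$$|k|^{-1}=O(|r|^{1/2}/L),\qquad k'/k=O(1/r),\qquad k''/k=O(1/r^2).$$
These bounds require no lower bound on $|p|$, which is why the analysis is uniform through the threshold. The solution normalized by Eq. (3) on this ray is analytic for $-3\pi/4<\arg p<\pi/4$, and it is the usual outgoing solution for $0<\arg p<\pi/4$. It is therefore $u$.

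The path $\Gamma_-$ starts below and to the left of $r_c$. The function $S_0$ is real and strictly monotone on $(r_+,r_c)$. For small $\delta$, a level curve of $\operatorname{Im}S_0$ therefore leads alongside this interval into a small fixed neighborhood of $r_+$. We continue along the spiral $r-r_+\propto e^{-(1+i)t}$, $t\ge0$. On it,
$$\frac{dS}{dt}=(1+i)\frac{K(r_+)}{r_+-r_-}\,[1+O(r-r_+)].$$
Thus Eq. (15) holds, and the solutions that decay along the spiral are the ingoing Frobenius solutions.

*The solutions on $\Gamma_\pm$.* Set $\psi=k^{-1/2}e^{iS}v$. Then
$$v_{SS}+2iv_S+(V_1+V_2)v=0,\qquad V_1=\frac{Y}{\Delta k^2},\qquad V_2=\frac{U_0-\frac12\{S,r\}}{k^2},$$
where $\{S,r\}$ is the Schwarzian derivative. The double poles of $U_0$ and $\frac12\{S,r\}$ at $r_+$ cancel. On the spiral we thus have $V_1=O((r-r_+)/L)$ and $V_2=O((r-r_+)/L^2)$. Together with the bounds following Eq. (17), this gives
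$$\int_{\Gamma_\pm}|V_1||dS|=O(1),\qquad\int_{\Gamma_\pm}\big(|V_2|+|\partial_SV_1|+|V_1|^2\big)|dS|=O(1/L).$$

Let $Z_\pm$ be invertible solutions of the transport equation
$$Z'=\frac{iY}{2k\Delta}Z,\tag{18}$$
which is $2iZ_S+V_1Z=0$. Its propagator on $\Gamma_\pm$ is bounded in both directions. We put $v=Z+v_1$ and solve
$$v_1(S)=\frac1{2i}\int_S^{\rm end}\big(1-e^{2i(S'-S)}\big)\big[(V_1+V_2)v_1+Z_{SS}+V_2Z\big]dS' .$$
The kernel is bounded by Eq. (15). Iteration therefore converges and gives solutions, analytic in $\omega$, such that
$$\psi_\pm=(\mp2ik)^{-1/2}e^{iS}\,[1+O(1/L)]\,Z_\pm .\tag{19}$$
At the initial points, the same estimate holds for $\psi_\pm'/(ik)$. The error vanishes at the far ends. Writing $Z_\infty=\lim Z_+$, we thus have exactly
$$\psi_+=u\,(-2ip)^{-1/2}e^{i\Phi}Z_\infty .\tag{20}$$

*The top of the barrier.* On the central arc, the substitution $\psi=z'^{-1/2}w$ gives
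$$w_{zz}+\Big[g(\zeta)-\frac{z^2}4+O(\epsilon^2)\Big]w=0,\qquad g=\frac Y{\Delta z'^2},\qquad g_0=g(0)=\frac{iY(\rho)}{2\sqrt{q(\rho)}} .$$
We have $\kappa=[\mathcal R_\omega(\omega-\omega_0)+\mathcal R_\mu(\mu-\mu_0)]/\Delta+O(1)$. Hence $g_0$ has the eigenvalue
$$g_h=i(\omega-E)/\Lambda+O(1/L).\tag{21}$$
Let $\Pi$ be its spectral projector. In case (B), the other eigenvalue differs from $g_h$ by an imaginary number bounded away from zero, up to $O(1/L)$. The two eigenvalues thus never differ by a nonzero integer. By the Frobenius method, the problem
$$\zeta\,\dot T=gT-Tg_0,\qquad T(0)=1$$
has an analytic solution which is bounded and has a bounded inverse. A dot denotes $d/d\zeta$. We now fix $Z_\pm=T(\zeta)(\pm z)^{g_0}$, which solve Eq. (18) because $zz'=-2ik$.

Let $\nu=g_0-1/2$. On the side $\pm z\ge0$, let $D=D_\nu(\pm z)$ be the parabolic cylinder function, and put
$$\hat D=D_z+\tfrac12zD=\pm\nu D_{\nu-1}(\pm z).$$
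We recall that $D_\nu(x)=x^\nu e^{-x^2/4}[1+O(x^{-2})]$ as $x\to+\infty$ [10]. With $T_1=\dot T(0)$, consider
$$w_{\rm app}=T\,(D-2\epsilon T_1\hat D).$$
The equations for $D$, $\hat D$ and $T$ give
$$\begin{aligned}\Big(\partial_z^2+g-\frac{z^2}4\Big)w_{\rm app}={}&\epsilon^2\ddot T(D-2\epsilon T_1\hat D)+2\epsilon(\dot T-TT_1)\hat D\\&-2\epsilon^2\dot TT_1(2\hat D_z+z\hat D)-2\epsilon T[g_0,T_1]\hat D .\end{aligned}$$
Introduce the weight $\mathfrak m=(1+|z|)^{\operatorname{Re}g_h-1/2}e^{-z^2/4}$. Since $\dot T-TT_1=O(\epsilon z)$, the first three terms are $O(\epsilon^2\mathfrak m)$. The last one occurs only in case (B), where it is $O(\epsilon\mathfrak m/(1+|z|))$.

We use the norm $|w|+|w_z|/(1+|z|)$. By Eq. (19), the exact solutions $w_\pm$ differ from $w_{\rm app}$ by $O(\epsilon^2\mathfrak m)$ at $\zeta=\pm\delta$. For the Weber equation, the inward propagator from $z_1$ to $z$ is $O(\mathfrak m(z)/\mathfrak m(z_1))$. By Gronwall's inequality the same bound holds for our equation, because $\int|g-g_0|(1+|z|)^{-1}dz=O(1)$ on the arc. Duhamel's formula then bounds $w_\pm-w_{\rm app}$ at $z=0$ by a multiple of
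$$\epsilon^2+\epsilon^2\int_0^{\delta/\epsilon}\frac{dz}{1+z},$$
with an additional term $\epsilon\int_0^\infty(1+z)^{-2}dz$ in case (B). We obtain
$$(w_\pm,\partial_zw_\pm)\big|_{z=0}=\big(D-2\epsilon T_1D_z,\;D_z+2\epsilon T_1g_0D\big)\big|_{z=0}+O(\delta_L).\tag{22}$$

*Poles and residues.* The same construction applies to the transposed equation. The Wronskian pairings of $\tilde\psi_+$ with $\psi_+$, and of $\tilde\psi_-$ with $\psi_-$, vanish by decay along $\Gamma_\pm$. Hence, for $r>r'$,
$$G=-\psi_+(r)\,W^{-1}\tilde\psi_-(r')^T,\qquad W=\tilde\psi_-^T\psi_+'-\tilde\psi_-'^T\psi_+ .$$
In cases (A) and (C), Eq. (22) applies the same linear map, of determinant $1+O(\epsilon^2)$, to the data of $D_\nu(z)$ and of $D_\nu(-z)$. In case (B), the terms of order $\epsilon$ are part of the error. The Wronskian of the parabolic cylinder functions therefore gives, in every case,
$$W=-\frac{\sqrt{2\pi}}{\Gamma(\frac12-g_0)}+O(\delta_L).$$
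Equation (21) and Rouché's theorem, applied to $\det W$, prove statement (i). Integration around the boundary of the disk gives
$$\operatorname{Res}W^{-1}=\frac{-i(-1)^n\Lambda}{\sqrt{2\pi}\,n!}\,\Pi+O(\delta_L).$$

Each row $e^T$ of this residue satisfies $e^TW=0$ at the pole. The solution $\tilde\psi_-e$ thus pairs to zero with $\psi_+$, so it equals $\tilde\psi_+e_1$ for some $e_1$. Equation (22) and the parity $D_n(-z)=(-1)^nD_n(z)$ give $e_1=(-1)^ne+O(\delta_L|e|)$. Consequently
$$\operatorname{Res}G=\frac{i\Lambda}{\sqrt{2\pi}\,n!}\,\psi_+(r)\,[\Pi+O(\delta_L)]\,\tilde\psi_+(r')^T .\tag{23}$$
By Eqs. (4) and (20),
$$\mathcal B_{\ell n}=\frac{i\Lambda\,e^{2i\Phi}}{\sqrt{8\pi}\,n!\,p}\,Z_\infty[\Pi+O(\delta_L)]\tilde Z_\infty^T .\tag{24}$$
The matrix $Z_\infty L^{-g_0/2}$ and its inverse are bounded, and the eigenvalues of $g_0$ have real part $N+O(\delta_L)$. The error in Eq. (24) is therefore a relative one, and
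$$|\mathcal B_{\ell n}|\asymp L^{N}|p|^{-1}e^{-2\operatorname{Im}\Phi}.\tag{25}$$

In cases (A) and (C), Eq. (18) integrates to $Z_+=[z'(\rho)\,y]^{g_0}$, with
$$y=\frac{4q(\rho)(r-\rho)}{2q(\rho)+q'(\rho)(r-\rho)+2\sqrt{q(\rho)q(r)}},\qquad\frac{y'}y=\frac{\sqrt{q(\rho)}}{(r-\rho)\sqrt{q(r)}} .$$
Thus $Z_\infty^2=(e^{-i\pi/4}\Xi)^{2n+1}[1+O(\delta_L\ln L)]$. Since $\Lambda=2\sqrt{q(\rho)}/\kappa'+O(1/L)$, statement (ii) follows.

*The resonance.* It remains to estimate $\Phi$. On the final ray, $P$ and $p$ both lie in the fourth quadrant, so Eq. (17) gives $P-p=O(L|r|^{-1/2})$. By Eq. (16),
$$k-P-\frac{c_1p}r=(F-1)(P-p)+p\Big(F-1-\frac{c_1}r\Big)=O(L|r|^{-3/2}).$$
The integral of this difference is $O(L)$, as is the contribution to $S$ of the bounded part of the contour. A primitive of $P$ is
$$rP+\frac\gamma p\operatorname{arsinh}\big(p\sqrt{r/\gamma}\big).$$
It is $O(L)$ at the start of the ray, and it equals $pr+(\gamma/2p)[1+\ln(4p^2r/\gamma)]+o(1)$ at infinity. Since $\gamma/(2p)+c_1p=p+\eta$, the terms in $\ln r$ cancel from $S-\Theta$, and
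$$\Phi=\frac\gamma{2p}\Big[1+\ln\frac{4p^2}\gamma\Big]-\eta\ln2+O(L).\tag{26}$$

In the window, Eq. (9) gives $\omega_{\ell n}-\mu=-s(\mu-\mu_*)-iN\Lambda+O(L^{-1/2})$. Therefore
$$p^2=\frac{2\mu_*N\Lambda}{\sin\theta}\,e^{i(\theta-\pi)}\,[1+O(L^{-1/2})],\qquad\gamma=\mu^2+O(L).\tag{27}$$
Equations (25) and (26) reduce to
$$\ln|\mathcal B_{\ell n}|=2\operatorname{Im}\Big\{\eta\Big[\ln\frac{\mu^2}{2p^2}-1\Big]\Big\}+O(L).\tag{28}$$
Inserting Eq. (27) proves statement (iii).

With $\mathcal L=\ln[\mu_*/(4eN\Lambda)]$, the main term of Eq. (11) is
$$\Big(\frac{\mu_*^3}{2N\Lambda}\Big)^{1/2}\sqrt{\sin\theta}\,\cos\frac\theta2\,\Big[\mathcal L+\ln\sin\theta+(\pi-\theta)\tan\frac\theta2\Big].$$
The function $\sqrt{\sin\theta}\cos(\theta/2)$ has a single maximum, which is nondegenerate, lies at $\theta=\pi/3$ and equals $3^{3/4}2^{-3/2}$. The bracket displaces this maximum by $O(1/\mathcal L)$, and the error in Eq. (11) displaces it by $O(L^{-1/4})$. This gives statement (iv) within the window.

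For $a=0$, we must also exclude larger values outside the window. By Eq. (5), $d\omega_0/d\mu=[1-3/(2r_c)]^{1/2}\le2^{-1/2}$. Hence $|p|^2\asymp L(1+|\mu-\mu_*|)$, and Eqs. (25) and (26) give
$$\ln|\mathcal B_{\ell n}|=O\Big(\frac{L^{3/2}\ln L}{\sqrt{1+|\mu-\mu_*|}}\Big).$$
For $C_0$ large enough, this is smaller than the value (12), which completes the proof.

Equation (28) also explains the growth observed in Ref. [1]. When the unstable orbit becomes marginally bound, the quasinormal frequency passes the branch point $\omega=\mu$ at a distance $N\Lambda$, which stays bounded as $\ell$ grows. The wave number is then of order $(NL)^{1/2}$, and the Coulomb parameter $\eta$ has an imaginary part of order $L^{3/2}N^{-1/2}$. The peak therefore grows faster than exponentially with $\ell$ and decreases with $n$. Changing the length scale in the logarithm of Eq. (3) by a fixed factor changes $\ln|\mathcal B_{\ell n}|$ by $O(L^{3/2})$, so it leaves the leading term intact.

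## IV. Ringings at finite distance

Let the source and the observer lie in a compact interval $I\subset(r_c,\infty)$ on which $\mathcal R/L^2$, for the reference orbit, is bounded below by a positive constant. In the window, any fixed compact interval beyond $r_c$ qualifies. The argument given for $\Gamma_+$ applies to the vertical path from any point of $I$, so Eq. (19) holds on $I$. There $|k|\asymp L$, and $\operatorname{Im}S=O(1)$ because $S_0$ is real. Equation (23) then yields
$$\Big|\operatorname*{Res}_{\omega=\omega_{\ell n}}G(\omega;r,r')\Big|\asymp L^{\,n-1/2},\qquad r,r'\in I .\tag{29}$$
This is the same order as for a massless field, and it is uniform across the resonance.

The peak of $\mathcal B_{\ell n}$ is thus compensated by the smallness of $u$. On $I$, Eqs. (19) and (20) give $|u|\asymp|p/L|^{1/2}e^{\operatorname{Im}\Phi}$, so that in the window
$$\ln\big|u\,e^{-i\Theta}\big|=-\tfrac12\ln|\mathcal B_{\ell n}|+O(L^{3/2}).$$
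At a fixed radius, replacing $u$ by its asymptotic form therefore overestimates it by a factor that grows faster than exponentially with $L$.

The excitation coefficient $\mathcal C_{\ell n}$ of Ref. [1] is $\mathcal B_{\ell n}$ times the overlap of the initial data with $u$. For fixed integrable data supported in $I$, it is bounded by $|\mathcal B_{\ell n}|^{1/2}$ times a power of $L$. This is consistent with the weaker resonance found there for the coefficients. For an observer in $I$, the remaining factor cancels as well. At large $\ell$, the giant amplitude is therefore already absent from the individual quasinormal term, whatever the quasibound states and the cuts contribute. This complements the numerical observations of Ref. [3].

## V. Conclusion and perspectives

We have obtained the excitation factors of massive bosonic fields with a controlled error through the mass threshold, and from them the profile (11) and the growth law (12). The resonance is tied to the marginally bound orbit. At the order considered, the spin of the field only shifts the critical mass, and the spin of the BH enters only through $\mu_*$, $\Lambda$ and $s$.

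The results hold for large $\ell$ at fixed $n$ and $a$, and we have not made the error constants explicit. They do not cover the Proca monopole, the Fierz-Pauli dipole or the disappearance of the QNMs near $\mu=L/\sqrt3$. On the Kerr BH we have treated only the scalar field, and only in the resonance window. The even-parity Fierz-Pauli sector and the fields with spin on the Kerr BH remain open. Since Eq. (28) depends only on the long-range part of the potential, we expect the same profile for them, but we have not proved it.
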